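\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\bx}{\mathbf x}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\tO}{\widetilde O}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
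\DeclareMathOperator{\im}{Im}

\title[Keller--Segel layers without symmetry]{Concentration along minimal submanifolds for the Keller--Segel system without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61 (primary), 35B25, 35B34, 92C17 (secondary)}
\keywords{Keller--Segel system, boundary and interior layers, minimal submanifolds, resonance}

\begin{document}

\begin{abstract}
We consider steady states of the Keller--Segel system, $\Delta v-v+\ep^2e^v=0$ with Neumann condition, in an arbitrary smooth bounded domain of $\R^N$, $N\ge3$. Every non-degenerate $(N-2)$-dimensional minimal submanifold of the boundary carries a boundary layer, and also an interior layer if a curvature of the boundary is positive along it. This proves two conjectures of Agudelo and Pistoia for all small $\ep$ outside a set of density zero at the origin. For boundary layers in dimension three no value of $\ep$ has to be excluded, although resonances occur.
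\end{abstract}
\maketitle

\section{Introduction}

The Keller--Segel system \cite{KS} models cells that move up the gradient of a chemical which they secrete. With linear sensitivity and normalized constants, the cell density $w$ and the concentration $v$ satisfy
\[
\pp_tw=\dv(\nabla w-w\nabla v),\qquad \pp_tv=\Delta v-v+w
\]
in a smooth bounded domain $D\subset\R^N$, with no flux through $\pp D$. At a steady state $w=\ep^2e^v$ for a constant $\ep$, and
\begin{equation}\label{P}
\Delta v-v+\ep^2e^v=0\ \text{ in }D,\qquad \pp_\nu v=0\ \text{ on }\pp D,
\end{equation}
where $\nu$ is the inner unit normal. We study \eqref{P} for small $\ep>0$.

The case $N=1$ is treated in \cite{Sc}. For $N=2$, non-constant solutions were found in \cite{SS,WW}. Del Pino and Wei \cite{DW} built solutions whose density concentrates at points, with mass $8\pi$ at an interior point and $4\pi$ at a boundary point, and del Pino, Pistoia and Vaira \cite{DPV} built solutions concentrating on the whole boundary curve for a sequence $\ep\to0$. For $N\ge3$, radial solutions in a ball are studied in \cite{Bi,PV,BCN}.

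Agudelo and Pistoia \cite{AP} obtained solutions of bounded mass that concentrate along $(N-2)$-dimensional minimal submanifolds of $\pp D$. They assume that $D$ has a rotational symmetry which turns \eqref{P} into a planar problem; see \cite{Zh} for a power nonlinearity under the same kind of symmetry. They conjectured that the symmetry is unnecessary: in a general domain, a (possibly non-degenerate) minimal submanifold $\Xi\subset\pp D$ of dimension $N-2$ should carry
\begin{enumerate}
\item an interior layer, under a suitable sign condition on the curvatures;
\item a boundary layer, with no further condition.
\end{enumerate}
We know of no earlier result on these conjectures in non-symmetric domains.

To state our results, put $n=N-2$. A closed embedded minimal hypersurface $\Xi$ of $\pp D$ is \emph{non-degenerate} if its Jacobi operator $\mathcal J$, acting on sections of the normal bundle $N\Xi$ of $\Xi$ in $\pp D$, has trivial kernel. Let
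\[
\kappa=\operatorname{tr}_{T\Xi}\mathrm{II},
\]
where $\mathrm{II}$ is the second fundamental form of $\pp D$, positive definite for a ball. Let $\cG=(1-\Delta)^{-1}$ with Neumann condition, and let $G$ be its kernel.

\begin{theo}\label{T1}
Let $N\ge3$ and let $\Xi_1,\dots,\Xi_m$ be disjoint, closed, connected, embedded, non-degenerate minimal hypersurfaces of $\pp D$. Let $I\subset\{1,\dots,m\}$ be any set such that $\kappa>0$ on $\Xi_i$ for $i\in I$. Put $\theta_i=8\pi$ for $i\in I$ and $\theta_i=4\pi$ otherwise. There are $\ep_0>0$ and $E\subset(0,\ep_0)$ such that, for every $k$, as $r\to0$,
\[
|E\cap(0,r)|=O(r^k)\ \text{ if }I=\emptyset,\qquad |E\cap(0,r)|=O(r|\ln r|^{-k})\ \text{ in general},
\]
and for $\ep\in(0,\ep_0)\setminus E$ problem \eqref{P} has a positive solution $v_\ep$ with the following properties as $\ep\to0$.
\begin{itemize}
\item[(i)] $\ep^2e^{v_\ep}\rightharpoonup\sum_i\theta_i\,\mathcal H^{n}|_{\Xi_i}$ as measures on $\overline D$, and $v_\ep\to\sum_i\theta_i\int_{\Xi_i}G(\cdot,y)\,dy$ locally uniformly in $\overline D\setminus\bigcup_i\Xi_i$.
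\item[(ii)] There are submanifolds $\Sigma_i^\ep\to\Xi_i$ in $C^2$ and functions $\mu=\ep^{1+o(1)}$ on them such that
\[
\ep^2e^{v_\ep(\bx)}=(1+o(1))\frac{8\mu^2}{(\mu^2+\dist(\bx,\Sigma_i^\ep)^2)^2}\qquad\text{if }\dist(\bx,\Sigma_i^\ep)\le\sqrt\ep,
\]
with $\mu$ evaluated at the nearest point. If $i\notin I$, then $\Sigma_i^\ep\subset\pp D$ (boundary layer). If $i\in I$, then $\Sigma_i^\ep\subset D$ lies at height $(1+o(1))/(\kappa|\ln\ep|)$ above $\pp D$ (interior layer).
\end{itemize}
\end{theo}

The set $E$ comes from resonance: eigenvalues of the linearized operator cross zero infinitely often as $\ep\to0$. Results on concentration along submanifolds without symmetry usually exclude such values \cite{MM,MaMa,DMP,DMM,DPV}. For boundary layers in the physical dimension we can keep them.

\begin{theo}\label{T2}
If $N=3$ and $I=\emptyset$, Theorem \ref{T1} holds with $E=\emptyset$. Thus every non-degenerate simple closed geodesic of $\pp D$ carries a boundary layer for all small $\ep$.
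\end{theo}

Some comments are in order. In the symmetric setting, $\kappa>0$ is the sign condition of \cite{AP}; it holds for every $\Xi$ if $\mathrm{II}>0$. We do not know whether $E$ can be removed when $N\ge4$ or $I\neq\emptyset$. We also do not treat two features of the symmetric theory in \cite{AP}: degenerate strict extrema of the area, and several layers collapsing on one submanifold.

Our first approximation is the projected bubble of \cite{DW,AP}, used in each normal plane. We improve it to all orders and show that small eigenvalues move monotonically with $\ep$. This strategy is due to Malchiodi and Montenegro \cite{MM} and Mahmoudi and Malchiodi \cite{MaMa}. Here the profile grows logarithmically, so the equation for the position of the layer is nonlocal and its nonlocal part is of higher order than the Jacobi operator, by a logarithm. As for vortex filaments, we cut off the self-interaction; doing so at scale $\ep^\delta$ makes it a small perturbation. Interior layers have a second resonance, at frequency $|\ln\ep|^{1/2}$. Theorem \ref{T2} rests on an analogue of the twist condition for periodic orbits: the quartic term of the energy on the resonant modes has a sign, because it contains a factor $|\ln\ep|$.

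Section \ref{S2} studies the Green's function and introduces the reduced energy. Section \ref{S3} constructs the approximation. Section \ref{S4} develops the linear theory at a critical point of the reduced energy, and Section \ref{S5} finds that critical point. The theorems are proved in Section \ref{S6}.

\section{Green's function along a submanifold}\label{S2}

\subsection*{Families}
Put $\ell=|\ln\ep|$. A \emph{family} is indexed by $\ep$ in a set accumulating at $0$, and all statements are for small $\ep$. We write $a\preceq b$, or $a=\tO(b)$, if $|a|\le\ep^{-o(1)}b$. A family may depend smoothly on finitely many parameters $t$, ranging over intervals of length $\ep^{o(1)}$. One of them may be $\ell$ itself, on intervals where $\lfloor\ell\rfloor$ is constant. Unless a parameter is specified, our statements hold for every list of parameters, including the empty one.

A family of smooth functions is \emph{tame} if each of its derivatives, in space and in the parameters, is $\preceq1$. We write $\cT$ for this class. A family is \emph{negligible} if it lies in $\ep^M\cT$ for all $M$. We use two elementary facts.
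\begin{itemize}
\item By interpolation, a tame family whose $L^2$ norm is $\preceq\ep^a$ lies in $\ep^a\cT$.
\item If $a_{j+1}-a_j\in\ep^{m_j}\cT$ with $m_j\uparrow\infty$, there is an \emph{asymptotic sum} $a$ with $a-a_j\in\ep^{m_j}\cT$ for all $j$. Take $a=a_{j(\lfloor\ell\rfloor)}$ with $j(\cdot)\to\infty$ slowly. The same holds for the weighted classes below.
\end{itemize}
A small number $\delta>0$ will be fixed later. Constants $c,C$ do not depend on $\ep$ or $\delta$.

\subsection*{Coordinates}
Let $\Xi=\bigcup\Xi_i$. We call $\Xi_i$ an interior component if $i\in I$, and a boundary component otherwise. Consider sections $f=(s,d)$, where $s$ is a section of $N\Xi$ and $d$ is a function on the interior components ($d=0$ on the others). Put
\[
X_f(y)=q+d(y)\nu(q),\quad q=\exp^{\pp D}_ys(y),\qquad \Sigma=X_f(\Xi).
\]
Let $\sigma$ be the area measure of $\Sigma$ multiplied by $\theta=\theta_i$ on the $i$th component, and let $\cA(f)=\sigma(\Sigma)$. We call $f$ \emph{admissible} if it is tame and
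\begin{equation}\label{adm}
\|f\|_{C^3}\le c,\qquad C^{-1}\le u:=\ell d\le C\ \text{ on the interior components}.
\end{equation}
If $g$ is tame, $f+tg$ is admissible for $|t|\le\ell^{-2}/(1+\|g\|_{C^3})$, after a harmless change of the constants.

Let $r_0=\ell^{-2}$. In the tube $\cU=\{|x|<3r_0\}$ around $\Sigma$ we use Fermi coordinates $(y,x)$, $x\in\Pi$. On an interior component, $\Pi=\R^2$ is the normal plane, with the frame obtained by projecting and orthonormalizing the normal frame of $\Xi$ in $\R^N$. On a boundary component, $\Pi=\{x_2\ge0\}$, where $x_2$ is the distance to $\pp D$ and $x_1$ is the signed distance to $\Sigma$ within $\pp D$. The coordinate $x_1$ is defined up to sign, which none of our constructions notices. The \emph{free} directions are $x_1,x_2$ in the first case and $x_1$ in the second. The volume element is $\varpi\,dx\,dy$, where $dy$ is the area of $\Sigma$ and $\varpi=1+O(|x|)$. Let $\chi$ be a radial cutoff, equal to $1$ for $|x|\le r_0$ and to $0$ for $|x|\ge2r_0$, and let $\rho=(\ep^2+|x|^2)^{1/2}$.

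A family is \emph{tame away from $\Sigma$} if it is tame on $\{\dist(\cdot,\Sigma)\ge br_0\}$ for every $b>0$. The class $\cS^a$ consists of the families of smooth functions on $\overline D$ which are tame away from $\Sigma$ and satisfy
\[
\pp_{y,t}^\beta\pp_x^\gamma\phi\preceq\rho^{a-|\gamma|}\quad\text{in $\cU$, for all }\beta,\gamma.
\]
Thus $\cS^a\cS^b\subset\cS^{a+b}$ and $\ep\cS^a\subset\cS^{a+1}\subset\cS^a$. All approximate solutions and correctors below satisfy the Neumann condition.

Split the gradient orthogonally as $\nabla^v+\nabla^h$, with $\nabla^v$ tangent to the fibers $\{y=\text{const}\}$. Then $\Delta=\Delta^v+\Delta^h$, where $\Delta^v=\dv\nabla^v$ acts on each fiber. The horizontal lifts $\pp_a^h=\pp_{y_a}+O(|x|)\pp_x$ are tangent to $\pp D$. The metric of a fiber is Euclidean on interior components and is $(1+O(x_2))dx_1^2+dx_2^2$ on boundary components. Hence
\begin{equation}\label{Lap}
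\Delta^h\cS^a\subset\cS^a,\qquad(\Delta^v-\Delta_x)\cS^a\subset\cS^{a-1},\qquad[\pp_{x_j},\Delta^v]\cS^a\subset\cS^{a-1}\quad(x_j\text{ free}).
\end{equation}
For a parameter $t$, let $Y$ be $\chi$ times the velocity of the Fermi chart, and put $D_t=\pp_t+Y\cdot\nabla$. For $|x|\le r_0$ this is the derivative at fixed $(y,x)$. The field $Y$ is tame and tangent to $\pp D$, and
\begin{equation}\label{Y}
|DY|\le C(|\pp_tf|+|\nabla\pp_tf|)+\tO(\rho).
\end{equation}

\begin{lemma}\label{Gr}
Let $f$ be admissible.
\begin{itemize}
\item[(a)] Let $1<p<\infty$. If $h$ is tame away from $\Sigma$ and $\|\pp^\beta_{y,t}h\|_{L^p(\cU)}\preceq1$ for all $\beta$, then $\cG h$ is tame away from $\Sigma$ and $\pp^\beta_{y,t}\cG h\preceq1$. If $p>2$, also $\nabla_x\pp^\beta_{y,t}\cG h\preceq1$.
\item[(b)] $\cG\cS^{-2}\subset\cS^0$. If $h\in\cS^{-1}$, then $\cG h\in\chi\,a(y)+\cS^1$ with $a=\cG h|_\Sigma$ tame.
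\end{itemize}
\end{lemma}

\begin{proof}
The operators $D_t$ and $\chi\xi$, with $\xi$ a vector field on $\Xi$, preserve the Neumann condition. Their commutators with $\Delta$ are second-order operators with tame coefficients. By the $W^{2,p}$ estimate and induction, all iterated derivatives of $\cG h$ along them are $\preceq1$ in $W^{2,p}(D)$. Local regularity gives tameness away from $\Sigma$. Sobolev's embedding in $y$, and then in the two variables $x$, gives (a).

For $h\in\cS^{-2}$ the $L^p$ norms in (a) are $\preceq\ep^{2/p-2}$, and we let $p\downarrow1$. For $h\in\cS^{-1}$ they are $\preceq\ep^{2/p-1}$ when $p>2$, and we let $p\downarrow2$. So $\pp_{y,t}^\beta\cG h\preceq1$ in the first case and $\pp^\beta_{y,t}(\cG h-a)\preceq\rho$ in the second. Now rescale a disc of radius $\rho/2$ in a fiber to unit size. The terms of $\Delta$ with two $x$-derivatives form a uniformly elliptic operator in $x$, and the other terms have at most one $x$-derivative. Elliptic estimates in $x$, applied by induction on $|\beta|$ to all the $\pp^\beta_{y,t}$-derivatives, gain one $x$-derivative at a time. This gives (b).
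\end{proof}

\subsection*{The Robin function}
We quote the structure of $G$ from \cite{BM,Gr}. The operator $\cG$ is the truncation to $D$ of $(1-\Delta)^{-1}$ on $\R^N$ plus a classical singular Green operator of order $-2$ and class $0$. The principal symbol-kernel of the latter is $e^{-|\xi|(d+d')}/(2|\xi|)$. In terms of kernels, for nearby points $\bx=(q,d)$ and $\bx'=(q+z,d')$ in boundary normal coordinates,
\begin{equation}\label{GG}
\begin{gathered}
G(\bx,\bx')=\Gamma(|\bx-\bx'|)+c_N\big(|z|_q^2+(d+d')^2\big)^{-n/2}+R(q,z,d,d'),\\
|\pp_q^\alpha\pp_{z,d,d'}^\beta R|\le C(|z|+d+d')^{-n+3/4-|\beta|}.
\end{gathered}
\end{equation}
Here $|\cdot|_q$ is the metric of $\pp D$ at $q$, $\Gamma$ is the fundamental solution of $1-\Delta$, $\pp_r^k(\Gamma-c_Nr^{-n})=O(r^{-n+1-k})$, and $c_N|S^{n-1}|=1/2\pi$. Moreover $0<G\le C|\bx-\bx'|^{-n}$, and $G$ is smooth off the diagonal.

Let $\tau=e^{-\delta\lfloor\ell\rfloor}$, and let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
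\begin{gather*}
H_\tau(y)=\int_\Sigma G(X_f(y),\bx')\,\vartheta\big(|X_f(y)-\bx'|/\tau\big)\,d\sigma(\bx')+4\ln\tau+c_*,\\
V_\mu(x)=\frac{8\mu^2}{(\mu^2+|x|^2)^2}.
\end{gather*}
The constant $c_*=c_*(n,\vartheta)$ is fixed in the next proof.

\begin{lemma}\label{Robin}
Let $f$ be admissible and write $\cG\sigma=-4\chi\ln|x|+R_0$.
\begin{itemize}
\item[(a)] $H:=R_0|_\Sigma$ is tame, $H=o(\ell)$, and $H-H_\tau\preceq\tau^{1/2}$.
\item[(b)] If $\ln(\mu(y)/\ep)$ is tame and $o(\ell)$, then $\cG(\chi V_\mu)=-2\chi\ln(\mu^2+|x|^2)+R_\mu$, with $R_\mu\in\chi H+\cS^1$ and $R_\mu=o(\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
The flux of $4\nabla\ln|x|$ through a small circle or half circle is $\theta$. So $(1-\Delta)R_0$ is a function, and by \eqref{Lap} its $(y,t)$-derivatives are $\preceq|x|^{-1}$. By Lemma \ref{Gr}(a), $H$ is tame. Likewise $(1-\Delta)R_\mu\in\cS^{-1}$. The $(y,t)$-derivatives of $(1-\Delta)(R_\mu-R_0)$ are $\preceq\ep^2|x|^{-1}\rho^{-2}$, hence $\preceq\ep^{2/p-1}$ in $L^p$ for $p<2$. Letting $p\downarrow1$ gives $\pp_{y,t}^\beta(R_\mu-R_0)\preceq\ep$. Thus $R_\mu\in\chi H+\cS^1$.

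Taking $\mu=\ep$ we get $|R_0-H|\le1$ for $|x|\le r_1$, with some $r_1=\ep^{o(1)}$, $r_1\le r_0$. Outside this set $0<\cG\sigma\le C\ln(1/r_1)=o(\ell)$. Hence $H$, $R_0$ and $R_\mu$ are $o(\ell)$.

Finally evaluate $\cG\sigma$ at $(y,x)$, with $x\to0$ in a free direction. In normal coordinates $z$ on $\Sigma$ centered at $y$, \eqref{GG} gives, for both types of component,
\[
\theta G=8\pi c_N(|x|^2+|z|^2)^{-n/2}\big(1+O((|x|+|z|)^{3/4})\big)+O(\ell^n).
\]
The integral of the leading term against $1-\vartheta(|z|/\tau)$ is $4\ln(\tau/|x|)+c_*+o(1)$, which defines $c_*$. The remaining errors are $O(\tau^{3/4}+\ell^n\tau^n)$.
\end{proof}

The \emph{reduced energy} is
\begin{equation}\label{E}
\cE(f)=2\ell\cA(f)-\cW,\qquad\cW=\int_\Sigma\big(\tfrac12H_\tau+2-\ln8\big)\,d\sigma.
\end{equation}
Gradients are taken in $L^2(\Xi)$. To estimate $\cE$, split the integral in $H_\tau$ by a partition of unity. The part with $y'$ far from $y$ is the integral of a fixed smooth function of the $1$-jets of $f$ at $y$ and $y'$. It satisfies all the estimates below trivially. In the other part write $y'=y+r\omega$ in a chart, $|\omega|=1$, and put
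\[
T_zf(y)=\Big(f(y),\ Df(y),\ Df(y+z),\ \int_0^1Df(y+\lambda z)\,d\lambda\Big).
\]
The area elements at $y$ and $y'$, and the nonzero vector $(X_f(y')-X_f(y))/r$, are smooth functions of $(r,\omega,y,T_{r\omega}f(y))$. So this part equals
\begin{equation}\label{rep}
\int_0^{r_*}\!\!\int_{S^{n-1}}\Big[\Phi_1\big(r,\omega,y,T_{r\omega}f(y)\big)+\Phi_2\big(r,\omega,y,T_{r\omega}f(y),u(y)\big)\Big]\,d\omega\,\frac{dr}r,
\end{equation}
and both integrands vanish for $r\le c\tau$. The term $\Phi_1$ comes from $G$ on boundary components and from $\Gamma$ on interior ones. All its $(y,T)$-derivatives are bounded. The term $\Phi_2$ comes from $G-\Gamma$ on interior components. In that kernel we substitute $u(y)/\ell$ for $d(y)$ and $u(y)/\ell+\int_0^1Dd(y+\lambda r\omega)r\omega\,d\lambda$ for $d(y')$. By \eqref{GG}, with $\varrho=r+1/\ell$,
\begin{equation}\label{Phi2}
|\pp_{y,T}^\alpha\pp_u^k\Phi_2|\le C(r/\varrho)^n(\ell\varrho)^{-k},\qquad\ell\pp_\ell\Phi_2=-u\pp_u\Phi_2.
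\end{equation}
This defines $\cW(f,u)$ with $u$ as an independent variable, and $\cE(f)=2\ell\cA(f)-\cW(f,\ell d)$. Partial derivatives of $\cW$ are always evaluated at $u=\ell d$.

\begin{prop}\label{W}
Assume \eqref{adm}, and write variations of $f$ as $g=(g_1,g_2)$.
\begin{itemize}
\item[(a)] For $k\ge N$, the maps $f\mapsto\nabla\cE(f)$ and $f\mapsto H_\tau$ are smooth from $H^{k+2}$ to $H^k$. Each derivative in $(f,\ell)$ is bounded by a polynomial in $\ell$ and $\|f\|_{H^{k+2}}$. In particular these maps preserve tameness, and $H-H_\tau\in\tau^{1/2}\cT$ for admissible $f$.
\item[(b)] A partial derivative of $\cW$ of order at least two is bounded by $C\delta\ell$ if it involves only $f$, and by $C$ otherwise. Here any two of the arguments are measured in $H^1$ and the others in $C^1$; for variations of $u$ use $L^2$ and $C^0$ instead. For $1\le p\le\infty$,
\begin{equation}\label{DH}
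\|DH_\tau\,g\|_{L^p}\le C\ell\big(\delta\|g\|_{W^{1,p}}+\|g_2\|_{L^p}\big).
\end{equation}
If $f$ and $u$ are bounded in $H^{N+2}$, then
\begin{equation}\label{ell}
\|D\nabla(\cE-2\ell\cA)\,g\|_{H^N}\le C\delta\ell\|g\|_{H^{N+2}}+C\ell^2\|g\|_{H^{N+1}}.
\end{equation}
\item[(c)] Let $f=(s,u/\ell)$ with $(s,u)$ bounded in $C^{k+3}$, and let $a_s$ be the density of $\sigma$ on $\Xi$ for the section $(s,0)$. Then, in $C^k$,
\[
\nabla_f\cW=O(\ln\ell),\qquad\nabla_u\cW=-\frac{2a_s}u+O(\ell^{-1/2}),\qquad\pp_u\nabla_u\cW=\frac{2a_s}{u^2}+O(\ell^{-1/2}),
\]
the last being a multiplication operator. The bounds on the $O$-terms persist under differentiation in $(s,u)$ and under $\ell\pp_\ell$. On boundary components $|H_\tau|\le C$.
\end{itemize}
\end{prop}

\begin{proof}
For fixed $(r,\omega)$, the contribution of \eqref{rep} to $\cW$ has the form $\int\Phi(y,Tf,u)\,dy$, where $\Phi$ obeys the same bounds as $\Phi_1+\Phi_2$. Its gradients are $T^*\pp_T\Phi$ and $\pp_u\Phi$. The operators $T=T_{r\omega}$ and $T^*$ are averages of translations composed with at most one derivative. They lose one derivative in every Sobolev or $C^k$ space, uniformly in $(r,\omega)$. Now use that $H^k$ is an algebra, and integrate in $r$. We have $\int_{c\tau}^{r_*}dr/r\le C\delta\ell$ and $|\ln\tau|\le\delta\ell$, while the bound in \eqref{Phi2} has integral $O(\ln\ell)$ if $k=0$ and $O(1)$ if $k\ge1$. This gives (a) and (b).

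For (c), replacing $T_{r\omega}$ by $T_0$ costs a factor $O(r)$ and one more derivative of $f$. Let $P$ be the square root of the metric of $\Sigma$ at $y$. Up to $O(r^{3/4})$, $\Phi_1$ then becomes
\[
8\pi c_N\det P\,|P\omega|^{-n}\,\vartheta(r|P\omega|/\tau).
\]
Its integral is $-4\ln\tau$ plus a smooth function of $P$ independent of $\tau$. This cancels the term $4\ln\tau$ in $H_\tau$ and proves the bounds on $\nabla_f\cW$ and $H_\tau$.

In $\pp_u\Phi_2$ we drop $R$ and the cutoffs, freeze $T_{r\omega}$ at $T_0(s,0)$, and extend the integral to $r=\infty$. By \eqref{GG} and \eqref{Phi2} the total error is $O(\ell^{-3/4})$. What remains is
\[
8\pi c_N\int_{\R^n}\pp_u\big(|z|^2+4u^2/\ell^2\big)^{-n/2}dz=-\frac4u.
\]
The same computation applies to $\pp_u^2\Phi_2$ and to the derivatives of these expressions.
\end{proof}

\section{The approximation of the solution}\label{S3}

Let $f$ be admissible. Define $\mu(y)$ by $8\mu^2=\ep^2e^H$, and put
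\[
V=V_\mu,\qquad z=\frac x\mu,\qquad Z_0=\frac{|z|^2-1}{|z|^2+1},\qquad S(v)=v-\Delta v-\ep^2e^v.
\]
Stereographic projection turns $\Delta_z+V_1$ into $\frac12V_1(\Delta_{S^2}+2)$. The kernel of $\Delta_{S^2}+2$ is spanned by $Z_0$ and the two functions $\pp_j\ln V_1$.

For a section $g$, let $g^\perp$ be the component of $\pp_tX_{f+tg}|_{t=0}$ normal to $\Sigma$. The map $g\mapsto g^\perp$ is a pointwise isomorphism onto the free directions. For a section $c$ put $\cZ(c)=\chi\mu^2\,\tilde c\cdot\nabla_xV$, where the free vector $\tilde c(y)$ is determined by
\[
-\int_\Sigma\int_\Pi\mu^2(\tilde c\cdot\nabla_xV)(g^\perp\cdot\nabla_x\ln V)\,dx\,dy=\la c,g\ra\quad\text{for all }g.
\]
The map $c\mapsto\tilde c$ and its inverse are tame, and $\cZ(c)\in\ep^3\cS^{-5}\subset\ep\cS^{-2}$ for tame $c$.

\begin{lemma}\label{lin}
Let $W\in\chi V+\ep^2\cS^{-3}$, $h\in\cS^{-2}$ and $M\ge1$. There are $\phi\in\cS^0$ and $c\in\cT$ such that
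\[
(1-\Delta-W)\phi\in h+\ep^{-1}\cZ(c)+\ep^M\cS^{-2}.
\]
\end{lemma}

\begin{proof}
By iteration it suffices to take $M=1$. Since $\ep^2\cS^{-3}\subset\ep\cS^{-2}$, we may take $W=\chi V$. Write $\cL=1-\Delta-\chi V$. The function $\phi_1=\cG h\in\cS^0$ satisfies $\cL\phi_1=h-\chi V\phi_1$. In each fiber we solve
\[
-\Delta_x\psi-V\psi=\chi V\phi_1+\ep^{-1}\cZ(c),
\]
after even reflection if $\Pi$ is a half plane. Choose $c$ so that the right side is orthogonal to $\nabla_x\ln V$. Since
\begin{equation}\label{flux}
\int_{\R^2}Z_0\,(\Delta_z+V_1)\ln(1+|z|^2)\,dz=4\pi,
\end{equation}
subtracting a tame multiple of $\ln(1+|z|^2)$ from $\psi$ makes it orthogonal to $Z_0$ as well. What remains is an equation for $\Delta_{S^2}+2$ with right side $\preceq1$ in $L^2(S^2)$. Its solution orthogonal to the kernel is $\preceq1$ in $H^2(S^2)\subset L^\infty$. In the variable $z$ the solution operator does not depend on $(y,t)$. Scaled elliptic estimates therefore give $\chi\psi\in\cS^0$.

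By \eqref{Lap}, $\cL(\phi_1+\chi\psi)=h+\ep^{-1}\cZ(c)+h_1$ with $h_1\in\cS^{-1}$. By Lemma \ref{Gr}(b), $\cG h_1\in\chi a+\cS^1$, so $\cL\cG h_1\in h_1-\chi aV+\ep^2\cS^{-3}$. Finally $\chi(1-Z_0)\in\ep^2\cS^{-2}$ and $(-\Delta_x-V)(1-Z_0)=-V$. Hence
\[
\phi=\phi_1+\chi\psi-\cG h_1+\chi a(1-Z_0)
\]
has the required property.
\end{proof}

\begin{prop}\label{app}
Let $\eta=\delta/4$. For $M\ge0$ there are functions $v_M=v_M(f)\in\cS^0$ and tame sections $c_M=c_M(f)$, determined by $(\ep,f)$, such that
\begin{gather}
S(v_M)\in\cZ(c_M)+\ep^{M+1}\cS^{-2},\qquad\ep^2e^{v_M}\in\chi V+\ep^2\cS^{-3},\label{vM}\\
v_{M+1}-v_M\in\ep^{M+1}\cS^0,\qquad c_{M+1}-c_M\in\ep^M\cT.\label{vM2}
\end{gather}
For $M\ge1$ and tame $g$, the function $\dot v_g=\pp_tv_M(f+tg)|_{t=0}$ lies in $\cS^{-1}$, and
\begin{equation}\label{force}
\la\cZ(c),\dot v_g\ra=\la c,g\ra+\tO(\ep)\quad(c\in\cT),\qquad c_M(f)\in\nabla\cE(f)+\ep^\eta\cT.
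\end{equation}
\end{prop}

\begin{proof}
Take $v_0=\cG(\chi V)$ and $c_0=0$. By Lemma \ref{Robin}, $\ep^2e^{v_0}=Ve^{R_\mu-H}\in V(1+\cS^1)$ for $|x|\le r_0$, and $e^{v_0}$ is tame away from $\Sigma$. This is \eqref{vM} for $M=0$. If $S(v_M)=\cZ(c_M)+\ep^{M+1}h$, apply Lemma \ref{lin} to $h$ and put $v_{M+1}=v_M-\ep^{M+1}\phi$ and $c_{M+1}=c_M-\ep^Mc$. The quadratic error lies in $\ep^{2M+2}\cS^{-2}$. This proves \eqref{vM} and \eqref{vM2}.

Since $\pp_t=D_t-Y\cdot\nabla$, we have $\dot v_g\in-\chi g^\perp\cdot\nabla_x\ln V+\cS^0$, which gives the first part of \eqref{force}. Let
\[
J(v)=\frac12\int_D(|\nabla v|^2+v^2)-\ep^2\int_De^v.
\]
Using $\int V_1=\int V_1\ln(1+|z|^2)=8\pi$, we find
\[
J(v_M)=\frac12\int\chi Vv_0-\int\ep^2e^{v_0}+\tO(\ep)=\int_\Sigma\Big(\frac{H-4\ln\mu-2}2-1\Big)d\sigma+\tO(\ep).
\]
By the choice of $\mu$ and Lemma \ref{Robin}(a), this is $\cE(f)+\tO(\ep^{2\eta})$. Both $J(v_M)$ and $\cE(f)$ are tame in the parameters, so by interpolation the estimate may be differentiated along $f+tg$. As $\pp_tJ(v_M)=\la S(v_M),\dot v_g\ra=\la c_M,g\ra+\tO(\ep)$, we get $\la c_M-\nabla\cE,g\ra\preceq\ep^{2\eta}$. Take $g=c_M-\nabla\cE$ and interpolate again.
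\end{proof}

\section{The reduction scheme}\label{S4}

An admissible family $f_*$, with $\ell$ as a parameter, is \emph{balanced} if
\begin{itemize}
\item $\nabla\cE(f_*)=0$ and $\|\pp_\ell f_*\|_{C^1}=o(1/\ell)$;
\item $\cB=D\nabla\cE(f_*)$ is invertible, and $\cB^{-1}$ preserves tameness.
\end{itemize}
In this section we fix such a family. Its existence is proved in Section \ref{S5}.

\begin{lemma}\label{formal}
There are $f\in f_*+\ep^\eta\cT$ and $v\in v_0(f)+\ep\cS^0$ such that $S(v)$ is negligible. Put $W=\ep^2e^v$ and $\cL=1-\Delta-W$, and let $M$ be large.
\begin{itemize}
\item[(a)] For tame $g$ we have $\cL\dot v_g\in\cZ(\cB_Mg)+\ep^{M-2}\cS^0$, where $\cB_M=Dc_M(f)$ and $\cB_Mg\in\cB g+\ep^\eta\cT$. For tame $c$ there is a tame $g$ with $\cB_Mg\in c+\ep^M\cT$.
\item[(b)] For $h\in\cS^{-2}$ there is $w\in\ep^{-1}\cS^{-1}$ with $\cL w\in h+\ep^{M-3}\cS^0$.
\end{itemize}
\end{lemma}

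\begin{proof}
If $f\in f_*+\ep^\eta\cT$ and $g$ is tame, \eqref{force} applied to $f+tg$ and Proposition \ref{W}(a) give $Dc_M(f)g\in\cB g+\ep^\eta\cT$. Put $f_0=f_*$ and $f_{j+1}=f_j-\cB^{-1}c_{j+1}(f_j)$. By Taylor's formula, \eqref{vM2} and induction, $c_{j+1}(f_j)\in\ep^{(j+1)\eta}\cT$. Let $f$ be an asymptotic sum of the $f_j$. Then $c_M(f)\in\ep^M\cT$ for every $M$. Let $v$ be an asymptotic sum of the $v_M(f)$. By \eqref{vM}, $S(v)$ is negligible.

Differentiating \eqref{vM} along $f+tg$ gives the formula for $\cL\dot v_g$. A finite Neumann series solves $\cB_Mg=c$ up to $\ep^M\cT$. For (b), take $\phi$ and $c$ from Lemma \ref{lin} and put $w=\phi-\ep^{-1}\dot v_g$.
\end{proof}

From now on $\Sigma$, $\mu$ and the classes $\cS^a$ refer to this $f$. Unmarked norms are $L^2$ norms.

The operator $-\Delta_z-V_1$ on $\R^2$ has exactly one negative eigenvalue $-\lambda_1$, as one sees on $S^2$. Its eigenfunction $Z$ is positive, radial and exponentially decaying. We normalize it in $L^2(\Pi)$. Differentiating the eigenvalue $-\lambda_1/\mu^2$ of $-\Delta_x-V_\mu$ in $\mu$, and using $\mu\pp_\mu V_\mu=2V_\mu Z_0$, gives
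\begin{equation}\label{HF}
\int_\Pi V_1Z_0Z^2\,dz=-\lambda_1.
\end{equation}
For $\lambda>\lambda_1$, the operator $-\Delta_z-V_1+\lambda$ is invertible on Schwartz functions on $\Pi$ (with Neumann condition). For $\lambda=\lambda_1$ the same holds on the orthogonal complement of $Z$.

Let $\cD$ be the class of functions in $\bigcap_j\ep^j\cS^{-j}$ supported in $|x|\le r_0$. Rapidly decaying functions of $z$ are regarded as elements of $\cD$ after a cutoff, which causes negligible errors. Put $\cL^v=-\Delta^v-W$. It differs from $-\Delta_x-V$ by an operator mapping $\cD$ to $\ep^{-1}\cD$. So one correction step gives $\zeta\in\mu^{-1}Z(z)+\cD$ and $\hat\lambda(y)\in\lambda_1\mu^{-2}+\ep^{-1}\cT$ with
\begin{equation}\label{zeta}
\|\zeta\|_y=1,\qquad\|\cL^v\zeta+\hat\lambda\zeta\|_y\preceq1.
\end{equation}
Here $\|\cdot\|_y$ is the norm of $L^2(\varpi\,dx)$ on the fiber over $y$. Let $Q_y$ be the quadratic form of $\cL^v$ on the $H^1$ functions in that fiber which vanish for $|x|\ge2r_0$.

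\begin{lemma}\label{fiber}
There is $B\preceq1$ such that $Q_y(\psi)\ge-B\|\psi\|_y^2$ for all $y$ and all $\psi$ orthogonal to $\zeta$.
\end{lemma}

\begin{proof}
In this proof norms are taken on the fiber. Let $\mathcal X$ be the subspace defined by $\int V\psi\,dx=0$ and $\int\pp_jV\psi\,dx=0$ for the free directions. On $S^2$, after reflection if needed, $\psi\in\mathcal X$ is $aZ_0+\psi_1$, with $\psi_1$ orthogonal to the harmonics of degree at most one. The next eigenvalue of $-\Delta_{S^2}$ is $6$, so
\[
\int(|\nabla\psi|^2-V\psi^2)\,dx\ge\frac23\int|\nabla\psi_1|^2dx.
\]
The mean of $\psi_1$ on $|x|=2r_0$ is $O(\sqrt\ell\,\|\nabla\psi_1\|)$. Since $\psi$ vanishes there, $a$ has the same bound. The left side is therefore at least $c\ell^{-1}\|\nabla\psi\|^2$. The coefficients of the gradient term in $Q_y$ are Euclidean up to $O(r_0)=O(\ell^{-2})$. Also $\varpi W-V\preceq\ep\rho^{-2}$, and Hardy's inequality gives $\|\psi/\rho\|\le C\ell\|\nabla\psi\|$. Hence
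\[
Q_y(\psi)\ge c\ell^{-1}\|\nabla\psi\|^2\quad\text{on }\mathcal X.
\]

For free $x_j$ let $\xi_j=\chi\pp_{x_j}v\in\chi\pp_j\ln V+\cS^0$. It satisfies the boundary conditions. Differentiating $\Delta^vv+W\in\cS^0$ and using \eqref{Lap} gives $\cL^v\xi_j\in\cS^{-1}$. So $\|\xi_j\|+\|\cL^v\xi_j\|\preceq1$. The space $\mathcal X\oplus\operatorname{span}\{\xi_j\}$ has codimension one. For an element $\phi=\psi+b\cdot\xi$ of it,
\[
Q_y(\phi)\ge\frac c{2\ell}\|\nabla\psi\|^2-\tO(1)|b|^2,\qquad
|b|\le C\|b\cdot\xi\|_{L^2(|x|<\mu)}\le C\|\phi\|+\tO(\ep)\|\nabla\psi\|.
\]
Thus $Q_y\ge-\tO(1)\|\cdot\|_y^2$ on a subspace of codimension one. If $\psi\perp\zeta$, this subspace meets the plane spanned by $\psi$ and $\zeta$. By \eqref{zeta}, $Q_y(\zeta)\le-1/\ep$ and $Q_y(\zeta,\psi)\preceq\|\psi\|_y$, and the lemma follows.
\end{proof}

The next result says that only the mode $\zeta$ can be resonant.

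\begin{prop}\label{quasi}
Let $\phi\in H^2(D)$ be a real family satisfying the Neumann condition, with $\|\phi\|=1$ and $\|\cL\phi\|\le\ep^2$. Write $\phi=e(y)\zeta+\psi$, with $\psi\perp\zeta$ in each fiber. Then
\[
\|\rho\nabla\phi\|\preceq1,\qquad\|\nabla^h\psi\|_{L^2(\cU)}\preceq1,\qquad B\|\psi\|\to0\ \text{ for every }B\preceq1,
\]
where $\rho$ is extended by a constant outside $\cU$.
\end{prop}

\begin{proof}
Testing with $\rho^2\phi$ and using $\rho^2W\preceq1$ gives the first bound. Hence $\|\nabla e\|\preceq\ep^{-1}$ and $\|\cL(\chi\phi)\|\preceq1$. Put $\psi'=\chi\psi=\chi\phi-e\zeta$, and let $Q$ be the form of $\cL$. By Lemma \ref{fiber},
\[
\|\nabla^h\psi'\|^2-\tO(1)\le Q(\psi')=\la\cL(\chi\phi),\psi'\ra-Q(e\zeta,\psi').
\]
The vertical part of $Q(e\zeta,\psi')$ is $\preceq1$ by \eqref{zeta} and orthogonality. Its horizontal part is
\[
\int e\,\nabla^h\zeta\cdot\nabla^h\psi'+\int g^{ab}(y,x)\,\pp_ae\;\zeta\,\pp_b^h\psi',
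\]
where $g^{ab}$ is the inverse horizontal metric. The first integral is $\preceq\|\nabla^h\psi'\|$. In the second, replacing $g^{ab}(y,x)$ by $g^{ab}(y,0)$ costs $\tO(\ep)\|\nabla e\|\|\nabla^h\psi'\|\preceq\|\nabla^h\psi'\|$. Differentiating $\int\zeta\psi'\varpi\,dx=0$ in $y$ gives
\[
\int\zeta\,\pp_b^h\psi'\,\varpi\,dx=\int\zeta_b\,\psi'\,\varpi\,dx,\qquad\zeta_b\in\ep^{-1}\cD.
\]
We now integrate by parts in $y$ to remove the derivative from $e$. The result is $\preceq1+\|\nabla^h\psi'\|$. Altogether $\|\nabla^h\psi'\|^2\preceq1+\|\nabla^h\psi'\|$, which proves the second bound.

Thus $\pp_y\psi$ and $\rho\nabla_x\psi$ are $\preceq1$ in $L^2(\cU)$, and $\nabla\psi\preceq1$ in $L^2$ away from $\Sigma$. Cover $\cU$, with bounded overlap, by boxes of size comparable to $1$ in $y$ and to $\rho$ in $x$, and cover the rest of $D$ by balls of radius $cr_0$. Given $1\le B'\preceq1$, mollify $\psi$ in each piece at $1/B'$ times its size, and glue by a partition of unity. We get $\tilde\psi\in\cS^{-1}$ with $\|\psi-\tilde\psi\|\le B_0/B'$, where $B_0\preceq1$ does not depend on $B'$. Apply Lemma \ref{formal}(b) to $\tilde\psi$, with no parameters. It gives $\la\phi,\tilde\psi\ra=\la\cL\phi,w\ra+O(\ep)\preceq\ep$. Therefore
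\[
\|\psi\|^2=\la\phi,\psi\ra\le B_0/B'+\tO(\ep).
\]
Since $B'$ is arbitrary, the last claim follows.
\end{proof}

If $\phi$ satisfies the Neumann condition and $Y$ is tangent to $\pp D$, integration by parts gives
\begin{equation}\label{stress}
\int(Y\cdot\nabla W)\phi^2=2\la\cL\phi,Y\cdot\nabla\phi\ra+\int\Big[\big(|\nabla\phi|^2+(1-W)\phi^2\big)\dv Y-2DY(\nabla\phi,\nabla\phi)\Big].
\end{equation}

\begin{prop}\label{gap}
For every $K$ and all large $j$, the values $\ell\in[j,j+1)$ at which $f_*$ is defined and $\cL$ has an eigenvalue in $[-\ep^{K+2N},\ep^{K+2N}]$ form a set of measure at most $e^{-Kj}$.
\end{prop}

\begin{proof}
On each parameter interval the ordered eigenvalues are Lipschitz in $\ell$. Almost everywhere, $\pp_\ell\lambda=-\int\pp_\ell W\phi^2$ for some normalized eigenfunction $\phi$ \cite{Ka}. Suppose $|\lambda|\le\ep^2$, write $\phi=e\zeta+\psi$, and put $\Lambda=\int_\Sigma e^2\mu^{-2}=\ep^{-2+o(1)}$. By Proposition \ref{quasi} and \eqref{HF},
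\[
\int(|\nabla\phi|^2+W\phi^2)\le C\Lambda,\qquad\int\chi VZ_0\phi^2=-(\lambda_1+o(1))\Lambda.
\]
Write $\pp_\ell W=D_\ell W-Y\cdot\nabla W$. Since $\|\pp_\ell f\|_{C^1}=o(1/\ell)$, \eqref{DH} gives $D_\ell H=o(1)$, so $D_\ell\ln\mu=-1+o(1)$ and
\[
D_\ell W=-(2+o(1))\chi VZ_0+\tO(\ep^{-1}).
\]
By \eqref{Y}, $|DY|\le o(1)+\tO(\rho)$. In \eqref{stress} we have $2\la\cL\phi,Y\cdot\nabla\phi\ra=-\lambda\int\phi^2\dv Y$, and $\int\rho(|\nabla\phi|^2+W\phi^2)\preceq\ep^{-1}$. Hence $\int(Y\cdot\nabla W)\phi^2=o(\Lambda)$, and
\[
\pp_\ell\lambda=-(2\lambda_1+o(1))\Lambda\le-1.
\]
So, on each parameter interval, an eigenvalue spends time at most $C\ep^{K+2N}$ in the given window. Since $W\le\ep^{-3}$, at most $C\ep^{-3N/2}$ eigenvalues are involved, by Weyl's law. The number of parameter intervals in $[j,j+1)$ is $\preceq1$.
\end{proof}

\section{The energy estimate}\label{S5}

\begin{prop}\label{crit}
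Let $\delta$ be small. For every $K$ there is a balanced family $f_*=(s,d)$, defined for $\ell$ in a set $\Lambda_K$ with $|[j,j+1)\setminus\Lambda_K|\le j^{-K}$ for large $j$, such that $s\to0$ and $\ell d\to1/\kappa$ in $C^3$. If $I=\emptyset$, then $\Lambda_K$ is a half line and
\begin{equation}\label{Binv}
\|g\|_{H^1}\le C\ell^{-1}\|\cB g\|_{H^{-1}}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: an approximate critical point.} Put $\mathcal F(s,u)=\frac12\cE(s,u/\ell)$. By Proposition \ref{W}(c),
\[
\mathcal P_\ell:=(\ell^{-1}\nabla_s\mathcal F,\nabla_u\mathcal F)=\mathcal P_\infty+O(\ell^{-1/2}),\qquad
\mathcal P_\infty(s,u)=\Big(\nabla_s\cA(s,0),\ \nabla_d\cA(s,0)+\frac{a_s}u\Big).
\]
This holds as maps from $C^{k+3}$ to $C^k$, with all derivatives in $(s,u)$ and under $\ell\pp_\ell$. Since $\Xi$ is minimal and $\nabla_d\cA(0)=-\theta\kappa$, the map $\mathcal P_\infty$ vanishes at $(0,1/\kappa)$. Its differential there is triangular, with diagonal entries $\theta\mathcal J$ and $-\theta\kappa^2$. So it is invertible on $C^\infty$. Each step of Newton's iteration with this fixed differential gains a factor $\ell^{-1/2}$. For any $M$, finitely many steps give $f^M=(s,u/\ell)$ with
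\begin{equation}\label{fM}
(s,u)=(0,1/\kappa)+O(\ell^{-1/2}),\qquad\nabla\cE(f^M)=O(\ell^{-M}).
\end{equation}
These bounds hold in every $C^k$ and persist under $\ell\pp_\ell$.

\emph{Step 2: the Hessian.} For $\ell\in[j,j+1)$ let $\mathfrak b_\ell$ be the Hessian of $\mathcal F$ at this point. For variations $(g,w)$ of $(s,u)$ put
\begin{gather*}
\|(g,w)\|_*^2=j\|g\|_{H^1}^2+\|w\|^2+j^{-1}\|\nabla w\|^2,\\
\mathfrak b_\ell^0=\int_\Xi\theta\big(\ell\,g\cdot\mathcal Jg+\ell^{-1}|\nabla w|^2-\kappa^2w^2\big).
\end{gather*}
We claim that, for large $j$,
\begin{equation}\label{Hess}
|\mathfrak b_\ell-\mathfrak b_\ell^0|+|\ell\pp_\ell(\mathfrak b_\ell-\mathfrak b^0_\ell)|\le C\delta\|(g,w)\|_*^2.
\end{equation}
The corresponding variation of $f$ is $\hat g=(g,w/\ell)$, and $\ell\|\hat g\|_{H^1}^2\le C\|(g,w)\|_*^2$. Replacing $\ell D^2\cA(f^M)$ by $\ell D^2\cA(0)$ therefore costs $O(\ell^{-1/2})\|(g,w)\|_*^2$. The area integrand is even in $\nabla d$, so
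\[
\ell D^2\cA(0)[\hat g,\hat g]=\int\theta\big(\ell\,g\cdot\mathcal Jg+\ell^{-1}|\nabla w|^2\big)+O(\|w\|\|\hat g\|_{H^1}).
\]
By Proposition \ref{W}(b), the $ff$ and $fu$ parts of the Hessian of $\cW$ are bounded by $C\delta\ell\|\hat g\|^2_{H^1}$ and $C\|\hat g\|_{H^1}\|w\|$. By Proposition \ref{W}(c), the $uu$ part of $-\frac12\cW$ is $-\int\theta\kappa^2w^2+O(\ell^{-1/2})\|w\|^2$. All these bounds persist under $\ell\pp_\ell$, by \eqref{Phi2} and \eqref{fM}. This proves \eqref{Hess}.

If $I=\emptyset$ there is no $w$, and the invertibility of $\mathcal J$ gives \eqref{Binv} at $f^M$ for small $\delta$ and all large $\ell$.

In general, consider the spectrum of $\mathfrak b_\ell$ relative to $\|\cdot\|_*$. By Weyl's law on $\Xi$, $\mathfrak b_\ell\ge c\|\cdot\|^2_*$ on a subspace of codimension at most $Cj^{n/2}$. So the spectrum below $c$ consists of at most $Cj^{n/2}$ eigenvalues. Let $(g,w)$ be a normalized eigenvector with eigenvalue $|\lambda|\le\delta$. Testing with pairs $(g',0)$ and using the invertibility of $\mathcal J$ gives $j\|g\|_{H^1}^2\le C\delta^2$. Testing with $(0,w)$ gives $\int\theta\ell^{-1}|\nabla w|^2=\int\theta\kappa^2w^2+O(\delta)$. By the normalization, both sides are at least $c$. Hence, for small $\delta$,
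\[
\ell\pp_\ell\mathfrak b_\ell(g,w)=\int\theta\big(\ell\,g\cdot\mathcal Jg-\ell^{-1}|\nabla w|^2\big)+O(\delta)\le-c.
\]
Let $K'=K+n+2$. The values of $\ell\in[j,j+1)$ at which some eigenvalue satisfies $|\lambda|\le j^{-K'}$ form at most $Cj^{n/2}$ intervals, each of length at most $Cj^{1-K'}$. Remove them, and remove the remaining intervals shorter than $j^{-K'}$. What is left is $\Lambda_K$. On it, $D\nabla\cE(f^M)$ has an inverse from $H^{-1}$ to $H^1$ of norm at most $\ell^{K'}$.

\emph{Step 3: an exact critical point.} The operator $D\nabla\cA(f^M)$ is elliptic. By \eqref{ell}, for small $\delta$, $D\nabla\cE(f^M):H^{N+2}\to H^N$ is Fredholm of index zero and
\[
\|g\|_{H^{N+2}}\le C\|D\nabla\cE(f^M)g\|_{H^N}+C\ell\|g\|_{H^{N+1}}.
\]
By interpolation and Step 2, its inverse has norm at most $\ell^{C_K}$, with $C_K$ independent of $M$. Take $M$ large. By Proposition \ref{W}(a) and the implicit function theorem, there is a zero $f_*$ of $\nabla\cE$ such that $f_*-f^M$ and $\pp_\ell(f_*-f^M)$ are $O(\ell^{-M/2})$ in $H^{N+2}$. The bounds on the inverse persist at $f_*$. By \eqref{fM}, $\|\pp_\ell f_*\|_{C^1}=O(\ell^{-3/2})$.

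\emph{Step 4: tameness.} We use Angenent's parameter trick \cite{An}. Let $\varphi_b$, $b\in\R^l$, be the composition of the flows of $l$ vector fields spanning $T\Xi$. Lift it to the flat bundle $N\Xi$, and let $U_b$ be the induced action on sections. The submanifold defined by $U_bf$ is parametrized by $y\mapsto X_{U_bf}(\varphi_b(y))$, which is a smooth function of $(b,y,f(y))$. So $\cE\circ U_b$ has the representation \eqref{rep}, with integrands smooth in $b$. Proposition \ref{W}(a) holds for it, including derivatives in $b$.

Given a tame $g$, let $f_\beta$ solve $\nabla\cE(f_\beta)=\beta g$ near $f_*$, for small $\beta\in\R$. Then $U_b^{-1}f_\beta$ solves
\[
\nabla(\cE\circ U_b)(\,\cdot\,)=\beta U_b^*g.
\]
By local uniqueness, it is the solution given by the implicit function theorem in $H^{N+2}$. Its derivatives in $b$, $\beta$ and the parameters, at $(b,\beta)=0$, are therefore $\preceq1$ in $H^{N+2}$. The $b$-derivatives control all derivatives along $\Xi$. Hence $f_*$ and $\pp_\beta f_\beta|_{\beta=0}=\cB^{-1}g$ are tame.
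\end{proof}

\section{Proofs of the theorems}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $K$. Take $f_*$ from Proposition \ref{crit} and $v$ from Lemma \ref{formal}. Outside the set in Proposition \ref{gap}, $\|\cL^{-1}\|_{L^2\to L^2}\le\ep^{-K-2N}$. Since $W\le\ep^{-3}$, finitely many elliptic estimates give $\|\cL^{-1}\|_{L^\infty\to L^\infty}\le\ep^{-C_K}$. As $S(v)$ is negligible, the map
\[
\varphi\mapsto\cL^{-1}\big(-S(v)+W(e^\varphi-1-\varphi)\big)
\]
is a contraction of the ball $\|\varphi\|_\infty\le\ep^{C_K+4}$. Its fixed point gives a solution $v_\ep=v+\varphi$ of \eqref{P}, which is positive by the maximum principle. Statements (i) and (ii) follow from $W\in\chi V+\ep^2\cS^{-3}$, from $v_\ep=\cG(\ep^2e^{v_\ep})$, and from Proposition \ref{crit}.

The excluded values of $\ell$ in $[j,j+1)$ have measure at most $j^{-K}+e^{-Kj}$, and at most $e^{-Kj}$ if $I=\emptyset$. Let $K=K(j)\to\infty$ so slowly that these bounds and the convergence statements remain valid. Passing from $\ell$ to $\ep=e^{-\ell}$ gives the bounds on $E$.
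\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $v$ is defined for all small $\ep$, and $c\le\mu/\ep\le C$ by Proposition \ref{W}(c). It suffices to show that every sequence $\ep\to0$ has a subsequence along which \eqref{P} has a solution within $\ep$ of $v$ in $L^\infty$. We work along such a sequence. Let $y$ be arclength on the components $\Sigma_i$ of $\Sigma$, and put $\alpha=|\pp^h|^{-2}=1+O(|x|)$.

\emph{Step 1: oscillating solutions of the linearized equation.} Near $\Sigma_i$ we look for $\Psi=e^{\ii\Theta(y)}A$, with $A\in\cD$ and $k=\Theta'\in\ep^{-1}\cT$ periodic in $y$. By \eqref{Lap},
\[
e^{-\ii\Theta}\cL\Psi\in(-\Delta_x-V+k^2)A+\ep^{-1}\cD.
\]
Start from $k_0=\sqrt{\lambda_1}/\mu$ and $A_0=Z(z)$. An error $h\in\ep^{j-2}\cD$, $j\ge1$, is removed by solving
\[
(-\Delta_x-V+k_0^2)A'+2k_0k'Z=-h
\]
for corrections $A'\in\ep^j\cD$ and $k'\in\ep^{j-1}\cT$. The new error lies in $\ep^{j-1}\cD$. Asymptotic summation makes $e^{-\ii\Theta}\cL\Psi$ negligible, with $k$ possibly complex.

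Define the Wronskian $[\Psi,\phi](y)=\int_\Pi(\overline\Psi\,\pp^h\phi-\phi\,\pp^h\overline\Psi)\,\alpha\varpi\,dx$. By the divergence theorem,
\begin{equation}\label{Wr}
\frac d{dy}[\Psi,\phi]=\int_\Pi(\phi\,\cL\overline\Psi-\overline\Psi\,\cL\phi)\,\varpi\,dx.
\end{equation}
We have $[\Psi,\Psi]=2\ii e^{-2\im\Theta}F$, where $F\in\sqrt{\lambda_1}\,\mu(1+\ep\cT)$ is real and periodic. By \eqref{Wr}, $F'/F-2\im k$ is negligible. So we may replace $(k,A)$ by $(\re k,(\ep/F)^{1/2}A)$. We obtain $\Psi_i=e^{\ii\Theta_i}A_i$, with $\Theta_i$ real, such that $\cL\Psi_i$ is negligible and
\begin{equation}\label{Psi}
A_i\in\lambda_1^{-1/4}(\ep/\mu)^{1/2}Z(z)+\ep\cD,\qquad[\Psi_i,\Psi_i]=2\ii\ep.
\end{equation}

Let $\omega_i=\exp(\ii\int_{\Sigma_i}k)$ be the monodromy. After passing to a subsequence, for each $i$ either $|\omega_i-1|$ is bounded below by a fixed power of $\ep$, or it is negligible. In the second case we call $i$ \emph{resonant}, and we change $k$ by a negligible constant so that $\Psi_i$ is single valued. Let $\cK$ be the real space of the functions
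\[
\phi_a=\re\sum_{i\text{ resonant}}a_i\Psi_i,\qquad a_i\in\mathbb C.
\]
Then $\|\phi_a\|$ is comparable to $\ep|a|$, and $[\Psi_i,\phi_a]=\ii\ep a_i$ up to a negligible multiple of $|a|$.

\emph{Step 2: invertibility on $\cK^\perp$.} We claim that $\|\phi\|\le\ep^{-C_1}\|\cL\phi\|$ for some $C_1$ and all real $\phi\perp\cK$ satisfying the Neumann condition. Otherwise, along a subsequence, there are unit vectors $\phi\perp\cK$ with $\|\cL\phi\|$ negligible. By \eqref{Wr}, each $[\Psi_i,\phi]$ is constant over one period up to a negligible error, and it is $\preceq1$ by Proposition \ref{quasi}. After one period it is multiplied by $\overline\omega_i$. So it is negligible if $i$ is not resonant. Subtract a suitable $\phi_a$, with $|a|\preceq\ep^{-1}$, to make the other Wronskians negligible too. This does not decrease $\|\phi\|$, and we normalize again.

Write $\phi=e\zeta+\psi$ as in Proposition \ref{quasi}. Then, in $L^2(dy)$,
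\[
[\Psi_i,\phi]=e^{-\ii\Theta_i}\gamma_i\,(e'+\ii ke)+o(1),\qquad\gamma_i=\int_\Pi\overline A_i\zeta\,\alpha\varpi\,dx,\qquad|\gamma_i|k\ge c.
\]
Since $e$ is real, $|e'+\ii ke|\ge k|e|$. Hence $\|e\|\to0$, which contradicts $\|\phi\|=1$ and $\|\psi\|\to0$.

\emph{Step 3: reduction to $\cK$.} If $\cK=\{0\}$ we conclude as in Theorem \ref{T1}. Otherwise let $P$ be the orthogonal projection onto $\cK^\perp$. Since $\cL$ is symmetric and negligible on $\cK$, Step 2 shows that $P\cL$ is invertible on $\cK^\perp$, with inverse bounded by a power of $1/\ep$ in $L^2$ and in $L^\infty$. For a large fixed $M_0$ and $|a|\le\ep^{M_0}$, the contraction principle gives a small $\varphi(a)\in\cK^\perp$, smooth in $a$, such that
\[
PS(v+\phi_a+\varphi(a))=0.
\]
Critical points of $\mathcal R(a)=J(v+\phi_a+\varphi(a))$ give solutions of \eqref{P}. Put $\varphi_2=(P\cL)^{-1}P(W\phi_a^2)$. Up to negligible terms, and with $C_2$ independent of $M_0$, we have $\varphi(a)=\frac12\varphi_2+O(\ep^{-C_2}|a|^3)$ and
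\[
\mathcal R(a)=J(v)-\frac16\int W\phi_a^3-\frac18\la W\phi_a^2,\varphi_2\ra-\frac1{24}\int W\phi_a^4+O(\ep^{-C_2}|a|^5).
\]
A product of three elements of $\cK$ contains only the phases $e^{\pm\ii\Theta_i}$ and $e^{\pm3\ii\Theta_i}$, and $1/k\in\ep\cT$. By repeated integration by parts in $y$, the cubic term is negligible, and so is $(1-P)(W\phi_a^2)$. We prove in Step 4 that
\begin{equation}\label{twist}
\la W\phi_a^2,\varphi_2\ra\ge c\,\ell\,|a|^4.
\end{equation}
Taking $M_0>C_2+1$, we then get $\mathcal R(a)<\mathcal R(0)$ for $|a|=\ep^{M_0}$. So $\mathcal R$ has an interior maximum, and the theorem follows.

\emph{Step 4: proof of \eqref{twist}.} Let $|a|=1$. Write $W\phi_a^2=h_0+h_2$, where
\[
h_0=\tfrac12W\sum|a_i|^2|A_i|^2,\qquad h_2=\tfrac12W\re\sum a_i^2e^{2\ii\Theta_i}A_i^2.
\]
Since $-\Delta_z-V_1+4\lambda_1$ is invertible, the iteration of Step 1 gives a uniformly bounded $w_2=\re\sum e^{2\ii\Theta_i}B_i$, $B_i\in\cD$, with $\cL w_2-h_2$ negligible. Let $w_0\in\ep^{-1}\cS^{-1}$ solve $\cL w_0=h_0$ up to a high power of $\ep$, as in Lemma \ref{formal}(b). By Step 3, $\cL\varphi_2-W\phi_a^2$ is negligible. The pairings $\la w_0,h_2\ra$ and $\la w_2,h_0\ra$ oscillate and are negligible, and $\|h_2\|_{L^1}\le C$. By symmetry of $\cL$,
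\[
\la W\phi_a^2,\varphi_2\ra=\la w_0+w_2,h_0+h_2\ra+o(1)=\la w_0,h_0\ra+O(1).
\]
It remains to construct $w_0$ and to show that $\la w_0,h_0\ra\ge c\ell$.

By \eqref{Psi}, $h_0\in\chi\beta VZ^2+\ep\cS^{-2}$. Here $\beta(y)$ is tame, $0\le\beta\le C$, and $\beta\ge c$ on at least one component. Put $m_0=\frac1{4\pi}\int_\Pi V_1Z_0Z^2$. By \eqref{HF}, $m_0\neq0$. By \eqref{flux}, the equation
\[
-(\Delta_z+V_1)\big(\Omega-2m_0\ln(1+|z|^2)\big)=V_1Z^2
\]
has a radial solution $\Omega$ which is $C^1$ on $S^2$. Adding a multiple of $Z_0$, we get $\Omega=O(1/|z|)$. By Lemma \ref{Gr}(b),
\[
\cG(\chi\beta V)\in-2\chi\beta\ln(1+|z|^2)+\chi b(y)+\cS^1,\qquad b=\cG(\chi\beta V)|_\Sigma.
\]
Since $G>0$, we have $b\ge0$. By Lemma \ref{Robin}(b), $b\ge c\ell$ on a component where $\beta\ge c$. Put
\[
\phi_1=m_0\,\cG(\chi\beta V)+\chi\beta\,\Omega(z)-m_0\chi b\,(1-Z_0).
\]
As in Lemma \ref{lin}, $\cL\phi_1\in h_0+\ep\cS^{-2}$. Near $\Sigma$, $\phi_1=m_0bZ_0+O(\ln(2+|z|))+\tO(\rho)$. Therefore
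\begin{equation}\label{main}
\la\phi_1,h_0\ra=4\pi m_0^2\int_\Sigma b\beta\,dy+O(1)\ge c\ell.
\end{equation}

Lemmas \ref{lin} and \ref{formal}(a) give $\phi_2\in\phi_1+\ep\cS^0$ and a tame $g$ such that $\cL\phi_2=h_0+\cZ(\cB_Mg)$ up to a high power of $\ep$. We take $w_0=\phi_2-\dot v_g$. To bound the last term, we show that for every tame $g'$
\begin{equation}\label{last}
|\la h_0,\dot v_{g'}\ra|\le C\delta\ell\|g'\|_{H^1}+\tO(\ep^\eta).
\end{equation}
Indeed, along $f+tg'$ we have $\dot v_{g'}=D_tv_M-Y\cdot\nabla v_M$, with $D_tv_M\in\chi Z_0D_tH+\cS^1$. The first term contributes at most $C\|D_tH\|_{L^1}+\tO(\ep)$, and \eqref{DH} applies. Up to a high power of $\ep$, the second contributes $-\frac12\sum|a_i|^2\int(Y\cdot\nabla W)|\Psi_i|^2$. Apply \eqref{stress} to $\re\Psi_i$ and $\im\Psi_i$. By \eqref{Y} and \eqref{Psi}, this contribution is at most $C\|g'\|_{H^1}+\tO(\ep)$. This proves \eqref{last}.

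Next, $\la\cL\phi_2,\dot v_{g'}\ra=\la\phi_2,\cL\dot v_{g'}\ra\preceq\ep$, because $\phi_2\in\cS^0$ and $\cL\dot v_{g'}\in\ep\cS^{-2}$. With \eqref{force} and \eqref{last} this yields
\[
|\la\cB g,g'\ra|\le C\delta\ell\|g'\|_{H^1}+\tO(\ep^\eta).
\]
Choose the tame section $g'=(1-\Delta_\Xi)^{-1}\cB g$. Then $\|\cB g\|_{H^{-1}}\le C\delta\ell$, and \eqref{Binv} gives $\|g\|_{H^1}\le C\delta$. By \eqref{last}, $|\la h_0,\dot v_g\ra|\le C\delta^2\ell$. Together with \eqref{main},
\[
\la w_0,h_0\ra\ge(c-C\delta^2)\,\ell.
\]
The constants do not depend on $\delta$. Fixing $\delta$ small proves \eqref{twist}.
\end{proof}

\end{document}
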